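# Determinants, Banach algebras and the Cheeger–Müller theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare analytic and combinatorial torsion for flat bundles of finitely generated projective modules over an arbitrary Banach algebra with an arbitrary continuous trace. Their difference, including its imaginary part, is given by the local formula of Bismut and Zhang. No involution, positivity, unitarity or spectral hypothesis is needed. For finite von Neumann algebras we recover the equality of $L^2$ torsions as volume forms. For group algebras we obtain a Cheeger–Müller theorem for Lott's delocalized torsion at infinite conjugacy classes. It holds in relative form for every group. For hyperbolic groups it is an equality of convergent invariants whenever the Laplacian has a spectral gap at zero.

## §0. Introduction

The equality of analytic and Reidemeister torsion was proved by Cheeger [Ch] and Müller [Mü], and extended to all flat bundles of finite rank by Bismut and Zhang [BZ]. Its $L^2$ version is due to Burghelea, Friedlander, Kappeler and McDonald [BFKM]. Carey, Farber and Mathai [CFM, Theorem 6.1] expressed that version as an equality of two volume forms on reduced $L^2$ cohomology. Their statement has four hypotheses: the dimension is odd, the bundle is unitary, it is of determinant class, and the coefficients form a finite von Neumann algebra with a positive trace.

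The first three hypotheses were removed by Burghelea, Friedlander and Kappeler [BFK]; see also [BCFM] and [Z]. In finite rank, complex-valued torsions were introduced by Burghelea and Haller [BH] and by Cappell and Miller [CaM], and comparison theorems were proved in [SZ] and [CaM].

The fourth hypothesis is present in every infinite-rank comparison theorem known to us. It excludes the trace on a group algebra obtained by summing over an infinite conjugacy class. This is the trace that defines Lott's delocalized torsion [L1], which for odd-dimensional hyperbolic manifolds recovers the marked length spectrum. Su [Su] proved a Cheeger–Müller theorem for finite conjugacy classes. Hochs and Saratchandran [HoS] study analytic torsion for noncompact classes and ask for such a theorem in their setting.

In this paper we remove all four hypotheses. Let $\mathcal A$ be a unital Banach algebra with a continuous trace $\tau$. Let $E$ be a bundle of finitely generated projective $\mathcal A$-modules over a closed manifold $X$, with two flat connections $\nabla$ and $\nabla'$. The first gives the differential and the second the codifferential; classically $\nabla'$ is the adjoint of $\nabla$. We define the difference $\mathcal R$ of the logarithms of the analytic and combinatorial torsions, and prove (Theorem 6.2) that
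$$\mathcal R=\int_X\tau(\nabla'-\nabla)\wedge\Psi ,$$
where $\Psi$ is the Mathai–Quillen current of the Morse gradient field. The identity holds in a group that records the modulus of a determinant, its phase and its topological $K_1$-class.

The Laplacian here is not self-adjoint, and there may be no spectral projection separating its small spectrum from the rest. We therefore define $\mathcal R$ through an entire function of the Laplacian and a Fredholm determinant of chain contractions. We then show that $\mathcal R$ depends only on the rank $\tau(1_E)$ and the form $\tau(\nabla'-\nabla)$, and does so linearly. This reduces the theorem to the case of line bundles, which we take from [BZ].

Several ideas are borrowed. Measuring relative torsion on a mapping cone goes back to [CMM] and [BFK]. The torsion of a pair of differentials appears in [CaM], and the determinant is that of de la Harpe and Skandalis [HS]. The use of the Witten deformation follows [BZ], [BFK] and [SZ], and the counting of Clifford degrees is the method of Patodi and Getzler. Analytic torsion over certain dense subalgebras of $C^*$-algebras was considered by Lott [L2].

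The plan is as follows. Section 1 treats determinants, and §2 the heat operator. In §3 we define the torsion of a cone and compute its variation. In §4 we define $\mathcal R$ and relate it to the volume forms of [CFM]. Section 5 contains the estimates for the Witten deformation. The main theorem is proved in §6 and applied to delocalized torsion in §7.

## §1. Determinants over a Banach algebra

This section extends the determinant of [HS] from matrices to smoothing perturbations of the identity.

**1.1.** Let $\mathcal A$ be a unital complex Banach algebra and $\tau:\mathcal A\to\mathbb C$ a nonzero continuous trace. A *module* means a finitely generated projective right $\mathcal A$-module. The trace extends to endomorphisms of modules.

To a smooth path $g_u$ in $GL(\mathcal A)=\bigcup_m GL_m(\mathcal A)$ assign the number $\int\tau(g_u^{-1}\dot g_u)\,du$. The values on loops form the group $\Lambda=2\pi i\,\tau(K_0(\mathcal A))$, and one obtains a homomorphism from the identity component of $GL(\mathcal A)$ onto $\mathbb C/\Lambda$ [HS]. Its kernel contains the elementary matrices, and hence all commutators. Let $\mathbf K$ be the quotient of $GL(\mathcal A)$ by this kernel, written additively. There is an exact sequence
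$$0\to\mathbb C/\Lambda\to\mathbf K\to K_1^{\rm top}(\mathcal A)\to0 .$$
We write $[g]$ for the class of $g$, and regard complex numbers as elements of $\mathbf K$.

For $\mathcal A=\mathbb C$ we have $[g]=\log\det g\in\mathbb C/2\pi i\mathbb Z$. For a finite von Neumann algebra with a positive trace, $\operatorname{Re}[g]$ is the logarithm of the Fuglede–Kadison determinant.

**1.2. Smoothing operators.** Let $V$ be the space of smooth sections of a bundle of modules over a closed manifold. Components of dimension zero are allowed. Let $\mathcal L$ be the algebra of continuous $\mathcal A$-linear operators on $V$ that have a continuous transpose on smooth sections of the dual bundle. The operators with smooth kernel form an ideal $\mathcal I\subset\mathcal L$, and $\equiv$ will denote equality modulo $\mathcal I$.

Integrating $\tau$ of the kernel over the diagonal defines $\operatorname{Tr}$ on $\mathcal I$. Products $ab$ of smoothing maps $b:V\to\mathcal A^m$ and $a:\mathcal A^m\to V$ are dense in $\mathcal I$. It follows that $\operatorname{Tr}(AS)=\operatorname{Tr}(SA)$ for $A\in\mathcal L$ and $S\in\mathcal I$.

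The invertible elements of $1+\mathcal I$ form an open subset $\mathcal G$, which is a group. The one-form $\operatorname{Tr}(U^{-1}dU)$ on $\mathcal G$ is closed.

**1.3. Proposition.** *There is a unique homomorphism $L:\mathcal G\to\mathbf K$ such that $L(1+ab)=[1+ba]$ and, along smooth paths,*
$$L(U_1)-L(U_0)=\int_0^1\operatorname{Tr}(U_u^{-1}\dot U_u)\,du.\tag1$$
*It is additive on direct sums and invariant under conjugation by isomorphisms of class $\mathcal L$.*

*Proof.* The operator $1+ab$ is invertible exactly when $1+ba$ is. In smooth families,
$$\operatorname{Tr}\big((1+ab)^{-1}d(ab)\big)=\tau\big((1+ba)^{-1}d(ba)\big).\tag2$$
Given $U$, choose $1+ab$ in a convex neighbourhood of $U$ in $\mathcal G$. Define $L(U)$ as $[1+ba]$ plus the integral of our one-form along the segment from $1+ab$ to $U$.

For a second choice $1+a'b'$, the segment between the two choices is $1+AB_u$, where $A=(a,a')$ and $B_u=((1-u)b,\,ub')^{T}$. The matrices $1+B_0A$ and $1+B_1A$ are triangular, with classes $[1+ba]$ and $[1+b'a']$. By (2) and closedness, both choices give the same value. One choice serves for a whole neighbourhood, which proves (1).

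By (1), it suffices to check multiplicativity on a product $(1+ab)(1+a'b')$. This equals $1+AB$ with $B=(b+ba'b',\,b')^T$, and
$$1+BA=\begin{pmatrix}1+ba&ba'\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b'a&1+b'a'\end{pmatrix}.$$
The remaining assertions are immediate from the construction. ∎

## §2. The Laplacian of a pair of flat connections

We record the heat calculus, keeping track of how the difference of the two connections enters it.

**2.1.** Let $X$ be a closed connected manifold of dimension $n\ge1$ with a Riemannian metric $g$. Let $E\to X$ be a smooth bundle of modules with flat $\mathcal A$-linear connections $\nabla,\nabla'$. Put
$$\omega=\nabla'-\nabla,\qquad \theta=\tau(\omega),\qquad r=\tau(1_{E_y}).$$
The number $r$ is independent of $y\in X$. The form $\theta$ is closed, since $\nabla\omega+\omega\wedge\omega=0$.

On $\Omega=\Omega^*(X,E)$ define, in an orthonormal frame $e_i$,
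$$d=\sum_i e^i\wedge\nabla_i,\qquad\delta=-\sum_i\iota_i\nabla_i',\qquad\Delta=d\delta+\delta d .$$
Thus $\delta$ is the transpose of the differential of the flat bundle dual to $(E,\nabla')$. Let $N$ be the degree operator and $\operatorname{Str}=\operatorname{Tr}((-1)^N\cdot)$. Brackets denote graded commutators.

If $\nabla'$ is adjoint to $\nabla$ for a Hermitian metric, then $\Delta$ is the Hodge Laplacian. A symmetric bilinear form gives the Laplacian of [BH], and $\nabla'=\nabla$ gives that of [CaM].

For a real function $f$ and $s\ge0$, let $d_s,\delta_s,\Delta_s$ be the operators of the pair $(\nabla+s\,df,\ \nabla'-s\,df)$. In a local $\nabla$-parallel trivialization of $E$,
$$\Delta_s=W_s-\sum_i\omega_i(\nabla_i+s\,e_if)-\sum_{i,j}(\nabla_j\omega)_i\,e^j\wedge\iota_i .\tag3$$
Here $W_s$ is the scalar Witten Laplacian: the Hodge Laplacian plus $s^2|df|^2+s\sum \operatorname{Hess}f(e_i,e_j)(e^i\wedge\iota_j-\iota_j\,e^i\wedge)$.

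**2.2. Heat symbols.** Choose also local coordinates $y$. The symbol of $\Delta_s$ is $a_2+a_1+a_0$, with $a_i$ homogeneous of degree $i$ in $(\xi,s)$. The leading term $a_2=|\xi|^2+s^2|df|^2$ is scalar. Set $q_0=e^{-ta_2}$, and for $j\geq1$ solve
$$(\partial_t+a_2)q_j=-\sum_{\substack{i+|\alpha|+k=j\\k<j}}\frac1{\alpha!}\,\partial_\xi^\alpha a_{2-i}\,D_y^\alpha q_k,\qquad q_j|_{t=0}=0.\tag4$$
Put $k_j=(2\pi)^{-n}\int e^{i(y-y')\xi}q_j\,d\xi$.

The *Clifford degree* of an endomorphism of $\bigwedge T^*X$ is its degree as a polynomial in the $2n$ operators $e^i\wedge\,\pm\,\iota_i$. The supertrace vanishes in Clifford degree less than $2n$, and $N$ has Clifford degree $2$.

**2.3. Lemma.** *The symbol $q_j$ is a finite sum of terms*
$$c(y)\otimes w(y)\;t^k\xi^\alpha s^l\,e^{-ta_2},\qquad 2k-|\alpha|-l=j.$$
*Here $w$ is a product of $m\ge0$ components of $\omega$ or derivatives of components. The endomorphism $c$ of $\bigwedge T^*X$ is independent of $(\mathcal A,E,\nabla,\nabla')$ and has Clifford degree at most $2(j-m)$.*

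*Proof.* The Levi-Civita connection form and the Hessian term have Clifford degree at most $2$, and the Weitzenböck curvature term has degree at most $4$. By (3), each term of $a_{2-i}$ therefore contains $m\le1$ factors $\omega$ and has Clifford degree at most $2(i-m)$. Differentiation does not increase Clifford degree. Now use induction in (4). ∎

After integration in $\xi$ the scalar coefficients are real, since this is true in (3). Suppose that $s=0$, or that $df\ne0$ on the closure of the chart. Gaussian integration then gives, for $0<t\le1$ and derivatives of order $\nu$ in $(y,y')$,
$$|\partial^\nu k_j|\le C\,t^{(j-n-\nu)/2}\exp\big(-cts^2-c|y-y'|^2/t\big).\tag5$$
By (4), the kernel $(\partial_t+\Delta_s)\sum_{j<J}k_j$ satisfies (5) with $j=J-2$.

**2.4. The heat operator.** Take $s=0$. Patching these kernels and summing the Volterra series constructs $e^{-t\Delta}$ in the usual way [BGV, Ch. 2], [Gi]. Only norm estimates are involved, so Banach coefficients make no difference; the construction is repeated with a parameter in 5.2. It also applies to the transposed operator and to complex $t$ with $|\arg t|\le\pi/3$.

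Thus $e^{-t\Delta}\in\mathcal I$ is a holomorphic semigroup on continuous forms. It commutes with $d$ and $\delta$ and depends smoothly on parameters. For $S\in\mathcal I$, both $e^{-t\Delta}S$ and $Se^{-t\Delta}$ tend to $S$ in $\mathcal I$ as $t\to0$. For a bundle endomorphism $\beta$, the function $\operatorname{Str}(\beta e^{-t\Delta})$ has an expansion in powers $t^{(j-n)/2}$. Its constant term, denoted $a(\beta)$, is computed from $k_n$.

Call a quantity attached to $(\mathcal A,\tau,E,\nabla,\nabla')$ *of scalar type* if it has the form
$$c\,r+\ell(\theta).$$
Here $c$ is real, $\ell$ is a complex-linear functional that is real on real forms, and neither depends on $(\mathcal A,\tau,E,\nabla,\nabla')$.

**2.5. Corollary.** (a) *If $\beta\in\operatorname{End}E$, then $a(\beta)=\int_X\tau(\beta)\,e(g)$, where $e(g)$ is the Euler form.*

(b) *If $\beta$ is a real endomorphism of $\bigwedge T^*X$ of Clifford degree at most $2$, then $a(\beta)$ is of scalar type.*

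*Proof.* Apply Lemma 2.3 with $j=n$. In (a) only $m=0$ contributes, and the claim is the local Gauss–Bonnet theorem. In (b) only $m\le1$ contributes, and $\tau$ sends a derivative of $\omega$ to the same derivative of $\theta$. ∎

**2.6. An invertible substitute for $\Delta$.** For a function $F$ with a small-time expansion as above, write
$$\int^{\rm reg}F=\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^1t^{z-1}F(t)\,dt .$$
Put $Z(\Delta)=\int^{\rm reg}\operatorname{Str}(Ne^{-t\Delta})$. Define an entire function $b$ without zeros by
$$\log b(x)=-\int^{\rm reg}e^{-tx}=\int_0^1\frac{1-e^{-tx}}t\,dt-\gamma_0,\tag6$$
where $\gamma_0$ is Euler's constant. Then
$$\frac{b'(x)}{b(x)}=\frac{1-e^{-x}}x,\qquad\text{and}\qquad b(x)=x\exp\int_1^\infty e^{-tx}\frac{dt}t\quad\text{for }\operatorname{Re}x>0.\tag7$$

On any translate of the sector $|\arg x|\le\pi/4$, both $b(x)-x$ and $b(x)^{-1}-(1-e^{-x})/x$ are $O(e^{-\operatorname{Re}x})$. A holomorphic function with this decay gives a smoothing function of $\Delta$: factor out $e^{-\Delta/4}$ on each side of the Cauchy integral. Consequently $b(\Delta)$ and $G=b(\Delta)^{-1}$ belong to $\mathcal L$, commute with $d$ and $\delta$, and satisfy
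$$b(\Delta)\equiv\Delta,\qquad \Delta G\equiv1 .$$

## §3. The torsion of a cone

We now attach an element of $\mathbf K$ to a comparison of $\Omega$ with a finite complex. The definition makes no assumption on the spectrum of $\Delta$.

**3.1. Definition.** Let $C=\bigoplus_{p=0}^nC^p$ be a graded module, with differentials $\partial$ of degree $1$ and $\partial'$ of degree $-1$. Let
$$\varphi:(\Omega,d)\to(C,\partial),\qquad\chi:(C,\partial')\to(\Omega,\delta)$$
be smoothing chain maps. On $V^p=\Omega^p\oplus C^{p-1}$ consider the differentials
$$D=\begin{pmatrix}d&0\\\varphi&-\partial\end{pmatrix},\qquad D'=\begin{pmatrix}\delta&\chi\\0&-\partial'\end{pmatrix}.$$
We call the cone $V$ *contractible* if both $D$ and $D'$ have chain contractions in $\mathcal L$.

Assume this. Put $B=b(\Delta)^N\oplus1$ and $\tilde D=BD'B^{-1}$, so that $\tilde D\equiv\delta G$. Choose contractions $h$ of $D$ and $k$ of $\tilde D$ with
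$$h\equiv\delta G,\qquad k\equiv d.\tag8$$
These exist. If $h_0$ is any contraction of $D$, then $S=1-[D,\delta G]$ is smoothing and commutes with $D$, so $h=\delta G+h_0S$ will do. The same argument gives $k$.

The odd operators $Q=D+h$ and $\tilde Q=\tilde D+k$ are invertible, because their squares are unipotent. Also $\tilde QQ\equiv\Delta G\equiv1$. Define
$$U=\tilde QQ|_{V^{\rm even}},\qquad T(V)=Z(\Delta)+L(U)\in\mathbf K.\tag9$$

**3.2. Lemma.** *Let all these data depend smoothly on a parameter. Suppose that $\dot D=[\alpha,D]$ and $\dot{\tilde D}=[\tilde\alpha,\tilde D]$, with $\alpha,\tilde\alpha\in\mathcal L$ of degree zero. Put $H_\varepsilon=e^{-\varepsilon\Delta}\oplus1$. Then*
$$\operatorname{Tr}(U^{-1}\dot U)=\lim_{\varepsilon\to0}\operatorname{Str}\big((\tilde\alpha-\alpha)H_\varepsilon\big).$$

*Proof.* Suppose that $A$ is the sum of a smoothing operator and an operator in $\mathcal L$ commuting with every $H_\varepsilon$. Then $[H_\varepsilon,A]\to0$ in $\mathcal I$. Hence, for every $A'\in\mathcal L$,
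$$\operatorname{Tr}\big((AA'-A'A)H_\varepsilon\big)\to0.\tag{10}$$
By (8), this applies to $A=D,\tilde D,Q^{\pm1},\tilde Q^{\pm1}$.

Write $\operatorname{Tr}^\pm_\varepsilon(A')$ for the trace of $A'H_\varepsilon$ on the even or odd part of $V$. Since $U^{-1}\dot U$ is smoothing, (10) gives
$$\operatorname{Tr}(U^{-1}\dot U)=\operatorname{Tr}^+_\varepsilon(Q^{-1}\dot Q)+\operatorname{Tr}^-_\varepsilon(\tilde Q^{-1}\dot{\tilde Q})+o(1).$$

We have $\dot Q=[\alpha,Q]+y$, where $y=\dot h-[\alpha,h]$ has degree $-1$. By (10), the commutator contributes $-\operatorname{Str}(\alpha H_\varepsilon)+o(1)$.

Differentiating $[D,h]=1$ gives $[D,y]=0$. Therefore $y=Dhy-hyD$ and $Dy=-DhyD$. Since $Q^{-1}=(D+h)(1+h^2)^{-1}$, the degree zero part of $Q^{-1}y$ is $Dy$. By (10) and $D^2=0$, its contribution is $o(1)$.

The same computation on the odd part gives $\operatorname{Str}(\tilde\alpha H_\varepsilon)+o(1)$ for the second summand. ∎

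**3.3. Proposition.** (a) *The element $T(V)$ is independent of $h$ and $k$. It does not change when $\varphi$ or $\chi$ is altered by a smoothing chain homotopy.*

(b) *Keep $D$ fixed and let $g,\nabla',\chi,\partial'$ vary so that $D'_u=\gamma_uD'_0\gamma_u^{-1}$. Here $\gamma_u$ is the direct sum of a bundle automorphism and an automorphism of $C$, both of degree zero. Write $\dot\gamma\gamma^{-1}=\beta\oplus\beta_C$. Then*
$$T(V_1)-T(V_0)=\int_0^1\Big(a(\beta)-\sum_p(-1)^p\tau(\beta_C|_{C^p})\Big)du.\tag{11}$$
*The changes in* (a) *and* (b) *preserve contractibility.*

*Proof.* All the changes conjugate the differentials. They therefore preserve contractibility, and the construction in 3.1 gives smooth families of contractions.

(a) The contractions satisfying (8) form affine spaces, so Lemma 3.2 applies with $\alpha=\tilde\alpha=0$. Replacing $\varphi$ by $\varphi+u(\partial\eta+\eta d)$ conjugates $D$ by $1+u\eta$. Then $\alpha=\eta$ is off-diagonal and contributes nothing. The case of $\chi$ is the same.

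(b) We have $\dot\Delta=[d,[\beta,\delta]]$. If $A$ is a smoothing function of $\Delta$, then $[N,d]=d$ gives
$$\operatorname{Str}(N\dot\Delta A)=\operatorname{Str}(d[\beta,\delta]A)=-\operatorname{Str}(\beta\Delta A).\tag{12}$$
Put $F(t)=\operatorname{Str}(\beta e^{-t\Delta})$. By Duhamel's formula and (12), $\partial_u\operatorname{Str}(Ne^{-t\Delta})=-tF'(t)$. Hence
$$\dot Z=a(\beta)-F(1).$$

Now apply Lemma 3.2 with $\alpha=0$ and $\tilde\alpha=B(\beta\oplus\beta_C)B^{-1}+\dot BB^{-1}$. The first term contributes $F(\varepsilon)-\sum(-1)^p\tau(\beta_C|_{C^p})$. For the second, differentiate the Cauchy integral under the trace and use (7) and (12):
$$\operatorname{Str}(\dot BB^{-1}H_\varepsilon)=\operatorname{Str}\big(N\dot\Delta\,(b'/b)(\Delta)\,e^{-\varepsilon\Delta}\big)=F(1+\varepsilon)-F(\varepsilon).$$
Adding these contributions and letting $\varepsilon\to0$ proves (11). ∎

**3.4. Definition.** A *cut* is an idempotent $P\in\mathcal I$ of degree zero that commutes with $d$ and $\delta$, and for which the kernel of $e^{-t\Delta}(1-P)$ decays exponentially as $t\to\infty$. For a cut, put
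$$\zeta_P'=\int^{\rm reg}\operatorname{Str}\big(Ne^{-t\Delta}(1-P)\big)+\int_1^\infty\operatorname{Str}\big(Ne^{-t\Delta}(1-P)\big)\frac{dt}t .$$
This is the Ray–Singer sum $\sum(-1)^{p+1}p\log\det_\zeta\Delta_p$ on $(1-P)\Omega$.

The space $P\Omega$ is a module. Indeed, if $ab$ is close to $P$, then $PabP$ is invertible on $P\Omega$, so $P\Omega$ is a retract of $\mathcal A^m$.

**3.5. Proposition.** *Let $P$ be a cut with $\varphi=\varphi P$ and $\chi=P\chi$. Then $V$ is contractible if and only if the finite cone $V_P=P\Omega\oplus C$ is. In that case*
$$T(V)=\zeta'_P+T_P,\qquad T_P=L\big((D'+h')(D+h)|_{V_P^{\rm even}}\big),$$
*for any contractions $h,h'$ of $D,D'$ on $V_P$.*

*Proof.* The cone splits as $V_P\oplus(1-P)\Omega$. On the second summand $\Delta^{-1}=\int_0^\infty e^{-t\Delta}dt$ exists, and we take $h=\delta\Delta^{-1}$ and $k=d\Delta^{-1}b(\Delta)$. These satisfy (8).

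On that summand put $\Pi=d\delta\Delta^{-1}$ and $M=\int_1^\infty e^{-t\Delta}dt/t$. By (7),
$$U=(1-\Pi)e^{-M}+\Pi e^{M}=\exp\big((2\Pi-1)M\big).$$
Let $m_p$ be the trace of $\Pi M$ in degree $p$. It equals the trace of $(1-\Pi)M$ in degree $p-1$. Hence this summand contributes $\sum(-1)^pm_p=\operatorname{Str}(NM)$ to $L(U)$.

On $V_P$ take $k=Bh'B^{-1}$. By multiplicativity its contribution is $T_P+\operatorname{Str}(N\log b(\Delta)P)$. By (6), the last term cancels the contribution of $P\Omega$ to $Z(\Delta)$. ∎

**3.6. Lemma.** *The finite cone $V_P$ is contractible in each of the following cases.*

(a) *The spectrum of $\square=[D,D']$ on $V_P$ lies in $\operatorname{Re}x>0$. Then $T_P=-\operatorname{Str}(N\log\square)$, with the grading of the cone.*

(b) *The maps $\varphi:P\Omega\to C$ and $\chi:C\to P\Omega$ are isomorphisms. Then $T_P=\sum_p(-1)^pL(\varphi\chi|_{C^p})$.*

*Proof.* (a) Take $h=D'\square^{-1}$ and $h'=D\square^{-1}$. Then $(D+h)^2=1$ and $D'+h'=\square^{-N}(D+h)\square^N$, which gives the formula.

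(b) Take $h=\varphi^{-1}$ and $h'=\chi^{-1}$, and multiply $d,\delta,\partial,\partial'$ by $u\in[0,1]$. We have $(D+h)^2=1$ throughout. The degree zero part of $(D+h)^{-1}\dot D$ is $h\dot D$, which is off-diagonal and so has trace zero. The same holds for $D'$. We may therefore compute at $u=0$, where the operator is $\chi\varphi$ on $P\Omega^{\rm even}$ and $(\varphi\chi)^{-1}$ on $C^{\rm odd}$. ∎

## §4. Relative torsion

We apply §3 to integration over the cells of a Morse function.

**4.1. The combinatorial complex.** Fix a Morse function $f$ and a metric $g'$ whose gradient field $Y$ satisfies the Smale condition. Assume that near each critical point $x$, of index $q$, there are coordinates in which $g'$ is Euclidean and
$$f=f(x)-\tfrac12(y_1^2+\dots+y_q^2)+\tfrac12(y_{q+1}^2+\dots+y_n^2).$$
Such pairs are the generalized triangulations of [BFKM] and [BFK], and they exist on every closed manifold. Let $W_x$ be the unstable cell of $-Y$ at $x$, oriented by $dy_1\wedge\dots\wedge dy_q$.

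Put $C^p=\bigoplus_{\operatorname{ind}x=p}E_x$. The differential $\partial$ is the signed sum of the $\nabla$-transports up the gradient lines between critical points of consecutive index. The differential $\partial'$ is the signed sum of the $\nabla'$-transports down the same lines.

Integration over $W_x$, after $\nabla$-transport to $x$, defines a chain map $I:(\Omega,d)\to(C,\partial)$. Here we use that the cells have finite volume and satisfy Stokes' formula (Laudenbach's appendix to [BZ]; see [BFK] for coverings). The Banach-valued statement follows by lifting to the universal cover and applying linear functionals.

For $v\in E_x$, let $I^tv$ be the current of integration over $W_x$, multiplied by the $\nabla'$-parallel extension of $v$. By means of $g$ we view it as a distributional $q$-form. Thus $I^t$ is the transpose of the integration map for the dual of $(E,\nabla')$, and $\delta I^t=I^t\partial'$.

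**4.2. Definition.** A *$d$-mollifier* is an operator $A\in\mathcal I$ of the form $1-[d,\eta]$, with $\eta\in\mathcal L$ of degree $-1$. Define $\delta$-mollifiers similarly. The operator $e^{-\Delta}$ is a mollifier of both kinds, and so is every cut.

Choose a $d$-mollifier $A$ and a $\delta$-mollifier $A'$. The *relative torsion* is
$$\mathcal R(g,\nabla,\nabla')=T(V)\in\mathbf K,\qquad\text{where }\varphi=IA,\quad\chi=A'I^t .$$
Two $d$-mollifiers satisfy $A_1-A_2=[d,A_1\eta_2-\eta_1A_2]$, and this homotopy is smoothing. The same holds for $\delta$. By 3.3(a), neither contractibility nor $\mathcal R$ depends on the choices. Theorem 6.2 will show that the cone is always contractible.

**4.3. Proposition.** *Contractibility is preserved by the following changes, and $\mathcal R$ varies as stated.*

(a) *Let $\gamma_u$ be a path of automorphisms of $E$ with $\gamma_0=1$, and put $\lambda=\int_0^1\tau(\dot\gamma\gamma^{-1})\,du$. Replacing $\nabla'$ by $\gamma_1\nabla'\gamma_1^{-1}$ replaces $\theta$ by $\theta-d\lambda$ and adds to $\mathcal R$ the number*
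$$\int_X\lambda\,e(g)-\sum_x(-1)^{\operatorname{ind}x}\lambda(x).$$

(b) *Replacing $g$ by $g'$ adds a quantity of scalar type.*

(c) *Replacing $(\nabla,\nabla')$ by $(\nabla+s\,df,\nabla'-s\,df)$ adds a quantity of scalar type.*

*Proof.* (a) The operators $\delta,I^t,\partial'$ are conjugated by $\gamma_u$ and by its values at the critical points. Apply (11) and 2.5(a).

(b) Along a path of metrics, $\delta$ and $I^t$ become $\gamma_u\delta\gamma_u^{-1}$ and $\gamma_uI^t$. Here $\gamma_u$ is a positive function times the exterior power of an automorphism of $T^*X$. So $\dot\gamma\gamma^{-1}$ has Clifford degree at most $2$. Apply (11) and 2.5(b).

(c) Multiplication by $e^{sf}$ identifies the new pair with $(\nabla,\,e^{2sf}\nabla'e^{-2sf})$. Apply (a) with $\lambda=2srf$. ∎

**4.4. Comparison with volume forms.** Let $\mathcal A$ be a finite von Neumann algebra with a faithful normal positive trace. Finitely generated Hilbertian modules correspond to modules in our sense, with the same morphisms. Give $E$ a Hermitian metric and let $\nabla'$ be adjoint to $\nabla$.

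Suppose that the bundle is of determinant class. Then [CFM, (66)] defines the analytic torsion $\rho_{\rm an}$, a volume form on reduced $L^2$ cohomology. Let $\rho_f$ be the volume form on the same space that corresponds, under $I$ and the isomorphism of [CFM, Proposition 3.10], to the scalar product of $C$.

**4.5. Proposition.** *In this situation, if the cone is contractible, then $\rho_{\rm an}=e^{\operatorname{Re}\mathcal R/2}\rho_f$.*

*Proof.* The spectral projection $P$ of $\Delta$ for $[0,1]$ is a cut. Take $\varphi=IP$ and $\chi=PI^t=\varphi^*$. Then $\square$ is the Laplacian of a contractible Hilbert complex, so it is positive and invertible. By 3.5 and 3.6(a),
$$\mathcal R=\zeta_P'-\operatorname{Str}(N\log\square).$$

Let $\rho_P$ be the volume form on cohomology determined by the finite complex $P\Omega$. Formulas (47) and (66) of [CFM] give $\rho_{\rm an}=e^{\zeta'_P/2}\rho_P$. For a homotopy equivalence of finite Hilbert complexes of determinant class, the ratio of the two volume forms is the torsion of the mapping cone ([BFK, Appendix A]; cf. [Lü, Theorem 3.35]). Here this reads $\rho_P=\exp(-\frac12\operatorname{Str}(N\log\square))\,\rho_f$. ∎

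## §5. The Witten deformation

The usual arguments for the spectral gap of the Witten Laplacian rely on a scalar product. We obtain the gap from an approximate heat kernel instead.

**5.1.** Choose $\epsilon>0$ so that the Morse charts contain disjoint balls $B_x(6\epsilon)$. In this section we assume that
$$g=g',\qquad \omega=0\ \text{ on each }B_x(4\epsilon).\tag{13}$$
On $B_x(4\epsilon)$ the operator $\Delta_s$ is then a scalar harmonic oscillator. Its heat kernel $K_t^x$ on $\mathbb R^n$ is given by Mehler's formula. On each basis form it is a product of $n$ factors
$$e^{\pm st}\Big(\frac s{2\pi\sinh2st}\Big)^{1/2}\exp\Big(-\frac s4\big[(y_i+y_i')^2\tanh st+(y_i-y'_i)^2\coth st\big]\Big).\tag{14}$$
All the signs are positive only on $dy_1\wedge\dots\wedge dy_q$.

Take a finite partition of unity $\{\kappa_\nu\}$ of the following kind. For each critical point there is one member $\kappa_x$, equal to $1$ on $B_x(\epsilon)$ and supported in $B_x(2\epsilon)$. The other members are supported in charts whose closures contain no critical point; we call these charts *exterior*.

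Choose $\tilde\kappa_\nu$ supported in the corresponding chart and equal to $1$ near $\operatorname{supp}\kappa_\nu$, with $\tilde\kappa_x$ supported in $B_x(4\epsilon)$. In an exterior chart let $K^\nu_t=\sum_{j<J}k_j$. Put
$$K_t=\sum_\nu\tilde\kappa_\nu K_t^\nu\kappa_\nu .$$

**5.2. Lemma.** *Given $k$ and $M$, for all sufficiently large $J$ we have*
$$\|e^{-t\Delta_s}-K_t\|_{C^k(X\times X)}\le C\,(t/s)^M\qquad(0<t\le1,\ s\ge1).$$
*The lower bound for $J$ depends only on $k,M,n$.*

*Proof.* Put $S_t=(\partial_t+\Delta_s)K_t$. The terms in which a cutoff $\tilde\kappa_\nu$ is differentiated are supported away from the diagonal. They are $O(e^{-c(s+1/t)})$ with all derivatives. In exterior charts this follows from (5). In the balls it follows from (14), since $s\coth st\ge\max(s,1/t)$.

The other terms satisfy (5) with $j=J-2$. Hence for any $M'$ we can arrange that $\|S_t\|_{C^{2k}}\le C(t/s)^{M'}$ by taking $J$ large.

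The operator norm of $K_t$ on $C^k$ forms is $O(s^k)$, uniformly in $t$. For exterior pieces, substitute $y'=y-\sqrt t\,z$ and use Lemma 2.3. For the Mehler pieces, the operator (14) is a Gaussian convolution, followed by the substitution $y\mapsto y/\cosh2st$ and multiplication by $e^{\pm st}(\cosh 2st)^{-1/2}e^{-sy^2\tanh(2st)/2}$.

Finally $K_t\to1$ as $t\to0$. So the Volterra series $e^{-t\Delta_s}=K+\sum_{m\ge1}(-1)^mK*S^{*m}$ converges, and it gives the estimate when $M'\ge M+k$. ∎

**5.3. Proposition.** *Assume* (13). *For large $s$ the cone of the pair $(\nabla+s\,df,\nabla'-s\,df)$ is contractible. Its relative torsion is represented by a continuous complex-valued function of $s$, which is a quantity of scalar type plus $o(1)$ as $s\to\infty$.*

*Proof.* Write $O(s^{-\infty})$ for a term that decays faster than every power of $s$, in every $C^k$ norm of its kernel.

*The cut.* Let $\Phi_x$ be the form $\kappa_xe^{-s|y|^2/2}dy_1\wedge\dots\wedge dy_q$, normalized in $L^2$. Define $j:C\to\Omega$ by $jv=\Phi_xv$ for $v\in E_x$, and let $j^t:\Omega\to C$ be integration against the $\Phi_x$. Then $P^0=jj^t$ is an idempotent with polynomially bounded norms. By (5), (14) and Lemma 5.2,
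$$e^{-\Delta_s}=P^0+O(s^{-\infty}),\qquad\Delta_sP^0=O(s^{-\infty}).$$

For large $s$, a Neumann series around $(z-P^0)^{-1}=z^{-1}+P^0/(z(z-1))$ shows that
$$P=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-e^{-\Delta_s})^{-1}dz$$
is defined and smoothing, and that $P=P^0+O(s^{-\infty})$. This idempotent depends continuously on $s$ and commutes with $d_s$ and $\delta_s$. Moreover
$$e^{-\Delta_s}(1-P)=O(s^{-\infty}),\qquad\Delta_sP=O(s^{-\infty}).$$
The semigroup law gives $e^{-t\Delta_s}(1-P)=O(s^{-\infty})e^{-t}$ for $t\ge1$. So $P$ is a cut. Since $\int^{\rm reg}1=\gamma_0$, we obtain
$$\zeta'_P=Z(\Delta_s)-\gamma_0\,r\sum_x(-1)^{\operatorname{ind}x}\operatorname{ind}x+o(1).\tag{15}$$

*The finite cone.* The maps $I_s,I_s^t$ of the deformed pair are obtained from $I,I^t$ by inserting the weight $e^{s(f-f(x))}$ on $W_x$. This weight is at most $1$. Outside the local unstable disc of radius $\epsilon$ it is at most $e^{-s\epsilon^2/2}$. The cells have finite volume. Parallel transport for $\nabla$ and $\nabla'$ along them is bounded, because gradient lines have bounded length.

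Hence $I_s$ and $I^t_s$ have uniformly bounded mass. A Gaussian integral over the local disc gives
$$I_sj=\mu+O(s^{-\infty}),\qquad j^tI_s^t=\mu+O(s^{-\infty}),$$
where $\mu$ is the scalar $(s/\pi)^{n/4-p/2}$ on $C^p$.

Since $P$ is close to $P^0$, the map $Pj:C\to P\Omega$ is an isomorphism. Both $I_sPj=\mu+O(s^{-\infty})$ and $I_sPI_s^t=\mu^2+O(s^{-\infty})$ are invertible. So $\varphi=I_sP$ and $\chi=PI^t_s$ are isomorphisms between $P\Omega$ and $C$. By 3.5 and 3.6(b) the cone is contractible, and its torsion is represented by
$$\zeta'_P+r\sum_x(-1)^{\operatorname{ind}x}\Big(\frac n2-\operatorname{ind}x\Big)\log\frac s\pi+\operatorname{Str}\log(\mu^{-2}I_sPI^t_s).\tag{16}$$
This is continuous in $s$. The last term is defined by the logarithmic series and tends to zero.

*The local term.* It remains to treat $Z(\Delta_s)$. Fix $J>n$ so that Lemma 5.2 holds with $k=0$ and $M=1$. Then
$$Z(\Delta_s)=\int^{\rm reg}\operatorname{Str}(NK_t)+O(s^{-1}).$$
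Each Mehler piece contributes $r$ times a real function of $s$. In an exterior chart, (5) bounds the contribution of a term with $j>n$ by
$$C\int_0^1t^{(j-n)/2}e^{-cts^2}\frac{dt}t=O(s^{n-j}).$$
For $j\le n$, consider a term containing $m$ factors $\omega$. By Lemma 2.3, it can contribute to $\operatorname{Str}(Nk_j)$ only if $2+2(j-m)\ge2n$. This forces $m\le1$, so these contributions are of scalar type. Together with (15) and (16), this proves the proposition. ∎

## §6. The Cheeger–Müller theorem over a Banach algebra

We return to arbitrary $g,\nabla,\nabla'$. The scalar terms found above do not depend on the coefficients, so they can be evaluated on line bundles.

**6.1.** Let $\Psi=Y^*\psi(TX,g)$ be the pull-back of the Mathai–Quillen current [BZ, §3]. It is a real, integrable $(n-1)$-form with values in the orientation bundle, and it satisfies
$$\int_Xd\lambda\wedge\Psi=\sum_x(-1)^{\operatorname{ind}x}\lambda(x)-\int_X\lambda\,e(g)\qquad(\lambda\in C^\infty(X)).\tag{17}$$
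Replacing $f$ by $-f$ multiplies $\Psi$ by $(-1)^n$.

In the notation of 4.4, the theorem of Bismut and Zhang [BZ, Theorem 0.2] states that for $\mathcal A=\mathbb C$,
$$2\log(\rho_{\rm an}/\rho_f)=\int_X\theta\wedge\Psi.\tag{18}$$

**6.2. Theorem.** *Let $\mathcal A$ be a unital complex Banach algebra with a nonzero continuous trace $\tau$. Let $(X,g)$ be a closed connected Riemannian manifold with a generalized triangulation $(f,g')$. Let $\nabla,\nabla'$ be flat connections on a bundle of finitely generated projective $\mathcal A$-modules over $X$. Then the cone of 4.2 is contractible, and*
$$\boxed{\ \mathcal R(g,\nabla,\nabla')=\int_X\tau(\nabla'-\nabla)\wedge\Psi\quad\text{in }\mathbf K.\ }\tag{19}$$
*In particular $\mathcal R$ has trivial image in $K_1^{\rm top}(\mathcal A)$, and $\mathcal R=0$ whenever $\tau(\nabla'-\nabla)=0$.*

*Proof.* We first arrange that $\omega=0$ on the balls $B_x(4\epsilon)$. In a $\nabla$-parallel trivialization over $B_x(6\epsilon)$, flatness of $\nabla'$ gives $\omega=\gamma_x^{-1}d\gamma_x$ with $\gamma_x(0)=1$. Let $\kappa$ be a cutoff with values in $[0,1]$, equal to $1$ on $B_x(4\epsilon)$ and supported in $B_x(5\epsilon)$. Put $\gamma_u(y)=\gamma_x(u\kappa(y)y)$ on each ball, and $\gamma_u=1$ elsewhere. Then $\gamma_1\nabla'\gamma_1^{-1}=\nabla$ on $B_x(4\epsilon)$. By 4.3(a) and (17), this change adds the same number to both sides of (19).

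Now 4.3(b), 4.3(c) and 5.3 show that the cone is contractible. They also show that, for all large $s$, the element $\mathcal R(g,\nabla,\nabla')$ is represented by a complex number
$$R(s)=c(s)\,r+\ell_s(\theta)+o(1),\tag{20}$$
which is continuous in $s$. Here $c(s)$ and $\ell_s$ are real and independent of $(\mathcal A,\tau,E,\nabla,\nabla')$.

Let $\vartheta$ be a real closed one-form vanishing on the balls $B_x(4\epsilon)$. On the trivial complex line bundle, the connections $d-\vartheta/2$ and $d+\vartheta/2$ are adjoint, and their difference is $\vartheta$. For this pair, 4.5 and (18) give $\operatorname{Re}R(s)=\int_X\vartheta\wedge\Psi$. Hence
$$c(s)+\ell_s(\vartheta)\longrightarrow\int_X\vartheta\wedge\Psi .$$
Taking $\vartheta=0$ gives $c(s)\to0$. Taking for $\vartheta$ the real and imaginary parts of $\theta$, we conclude from (20) that, for the original coefficients,
$$R(s)\longrightarrow\int_X\theta\wedge\Psi .$$

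The group $\Lambda$ need not be closed, so one further step is required. Suppose first that $\mathcal A$ is separable. Nearby idempotents are similar, so $K_0(\mathcal A)$ and $\Lambda$ are countable. The continuous function $R(s)$ takes its values in one coset of $\Lambda$. It is therefore constant and equal to its limit.

In general, present $E$ by a smooth idempotent matrix and the connections by matrices of one-forms. Their values lie in a separable closed unital subalgebra on which $\tau\ne0$. The theorem holds over this subalgebra. The contractions (8) differ from $\delta G$ and $d$ by smooth kernels, so they extend to $\mathcal A$. Thus (9) commutes with extension of scalars, and (19) follows. ∎

When the two torsions exist separately, the theorem takes a familiar form.

**6.3. Corollary.** *Suppose that the spectra of $\Delta$ and of $\Delta_C=[\partial,\partial']$ lie in $\operatorname{Re}x>0$. Then, modulo $2\pi i\,\tau(K_0(\mathcal A))$,*
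$$\sum_p(-1)^{p+1}p\,\log{\det}_\zeta\Delta_p=\sum_p(-1)^{p+1}p\;\tau(\log\Delta_{C,p})+\int_X\theta\wedge\Psi .$$

*Proof.* The holomorphic semigroup $e^{-t\Delta}$ decays exponentially, so $P=0$ is a cut. Apply 3.5, 3.6(a) and 6.2. The shift of degree in the cone produces the extra term $\operatorname{Str}\log\Delta_C$. It vanishes because $\log\Delta_C=[\partial,\partial'\Delta_C^{-1}\log\Delta_C]$. ∎

**6.4. Remark.** In the situation of 4.4, Proposition 4.5 turns (19) into
$$\rho_{\rm an}=\exp\Big(\frac12\int_X\theta\wedge\Psi\Big)\rho_f .$$
For a unitary bundle $\theta=0$, and we recover [CFM, Theorem 6.1]. For an arbitrary bundle and odd $n$, multiplying the formulas for $f$ and $-f$ gives
$$\rho_{\rm an}=(\rho_f\,\rho_{-f})^{1/2}.$$
The right side is built from two dual cell decompositions and does not depend on the Hermitian metric. It is the $L^2$ analogue of the unit vector for Farber's Poincaré–Reidemeister metric [F], so this is the identity proposed at the end of [CFM]. The statements in this remark can also be deduced from [BFK], and we do not claim them as new.

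## §7. Delocalized torsion

We now apply the theorem to traces that in general have no extension to the group von Neumann algebra.

**7.1.** Let $\hat X\to X$ be a normal covering with group $\Gamma$. Let $F$ be a flat bundle of finite rank over $X$, with any Hermitian metric. For $\sigma\in\Gamma$ with $\sigma\ne1$, let $\tau_\sigma$ be the sum of the coefficients over the conjugacy class of $\sigma$.

Let $\mathcal B$ be a Banach algebra with $\mathbb C\Gamma\subset\mathcal B\subset C_r^*\Gamma$, continuously embedded, on which $\tau_\sigma$ is a continuous trace. One can always take $\mathcal B=\ell^1(\Gamma)$. Put $E=F\otimes(\hat X\times_\Gamma\mathcal B)$, and let $\nabla,\nabla'$ be induced by the connection of $F$ and its adjoint.

By uniqueness for the heat equation, the coefficients of the heat kernel of $E$ are the translates of the heat kernel on $\hat X$. So the resulting trace $\operatorname{Tr}_\sigma e^{-t\Delta}$ is the delocalized heat trace of [L1], with coefficients in $F$. Since $\tau_\sigma(1)=0$, we have $\theta=0$, and Theorem 6.2 gives the following.

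**7.2. Corollary.** *For every covering, every $F$, all metrics and every $\sigma\ne1$, the relative torsion for $\tau_\sigma$ vanishes in $\mathbf K$.*

**7.3.** Let $P$ and $P_C$ be the projections onto the $L^2$ harmonic forms and the $\ell^2$ harmonic cochains on $\hat X$. Let $\mathcal J=P_CI$ be the de Rham isomorphism between their ranges. Let $\Delta_C^+$ be the restriction of $\Delta_C$ to the kernel of $P_C$. When the expressions make sense, put
$$\mathcal T^{\rm an}_\sigma=\zeta_P'\ \text{ for the trace }\tau_\sigma,\qquad\mathcal T_\sigma^{\rm comb}=\sum_p(-1)^{p+1}p\,\operatorname{Tr}_\sigma\log\Delta^+_{C,p}.$$
The first is the negative of Lott's delocalized torsion, and is $-2\log T_\sigma$ in the notation of [HoS].

**7.4. Theorem.** *Let $\sigma\neq1$. Suppose that $\Gamma$ is word-hyperbolic, or that the conjugacy class of $\sigma$ has polynomial growth. Suppose that $0$ is not an accumulation point of the $L^2$ spectrum of $\Delta$ on $\Omega^*(\hat X,F)$. Then both torsions are defined, and in $\mathbb C$*
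$$\mathcal T^{\rm an}_\sigma=\mathcal T^{\rm comb}_\sigma-\sum_p(-1)^p\operatorname{Tr}_\sigma\log(\mathcal J_p^*\mathcal J_p).\tag{21}$$
*In particular, if $\Delta$ is invertible, then $\mathcal T^{\rm an}_\sigma=\mathcal T^{\rm comb}_\sigma$.*

*Proof.* Under either hypothesis on the group, $\mathcal B$ can be chosen inverse-closed in $C^*_r\Gamma$. For hyperbolic groups this is a theorem of Puschnigg [Pu]. For a class of polynomial growth, take the elements whose first $k$ iterated commutators with the word length are bounded, with $k$ large (cf. [CoM]). Continuity of $\tau_\sigma$ then follows from the Cauchy–Schwarz inequality.

Replacing $\mathcal B$ by $\mathcal B\cap\mathcal B^*$, we may assume that it is a $*$-algebra. Matrix algebras over $\mathcal B$ are inverse-closed as well [Sc].

Any element of $1+\mathcal I$ can be written as $(1+S)(1+ab)$ with $S$ small. It is invertible on $\mathcal B$-valued forms exactly when $1+ba$ is invertible over $\mathcal B$. It is invertible on $L^2$ forms exactly when $1+ba$ is invertible over $C_r^*\Gamma$. These conditions agree, so $e^{-\Delta}$ has the same nonzero spectrum on both spaces. Hence $P$, its Riesz projection at $1$, is a cut over $\mathcal B$, and $\mathcal T^{\rm an}_\sigma$ converges.

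By 6.2 and 3.5, the complex $(C,\partial)$ is homotopy equivalent to $P\Omega$ with zero differential. So $\partial=\partial\eta\partial$ for some $\eta$, and $\partial$ has closed range on $\ell^2$ cochains. Thus $P_C$ and $\log\Delta_C^+$ are defined over $\mathcal B$, and $\mathcal J$ is an isomorphism of modules.

The map $IP$ is homotopic to $\mathcal JP$ by $\partial^*(\Delta_C^+)^{-1}(1-P_C)IP$. We may therefore compute $\mathcal R$ with $\varphi=\mathcal JP$ and $\chi=\varphi^*$. Then
$$\square=\mathcal J^*\mathcal J\oplus(\Delta_C+\mathcal J\mathcal J^*)$$
has positive spectrum. By 3.5, 3.6(a) and 7.2, formula (21) holds modulo $\Lambda$.

The same argument applies to the Hermitian traces $\tau_\sigma+\tau_{\sigma^{-1}}$ and $i(\tau_\sigma-\tau_{\sigma^{-1}})$, omitting the second if it is zero. For these, all terms of (21) are real. Also $\Lambda\subset i\mathbb R$, because every idempotent over $\mathcal B$ is similar to a self-adjoint one. So (21) holds exactly for both traces, and by linearity for $\tau_\sigma$. ∎

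**7.5. Example.** Let $X$ be a closed oriented odd-dimensional manifold admitting a hyperbolic structure, and let $\Gamma=\pi_1(X)$. Every nontrivial conjugacy class of $\Gamma$ has exponential growth. Let $F$ come from an irreducible finite-dimensional representation of $SO_0(n,1)$ that is not isomorphic to its twist by the Cartan involution.

The $L^2$ Laplacian is then invertible for the hyperbolic metric [BV, §4], and invertibility does not depend on the metrics [GS]. Hence, for every Riemannian metric on $X$, every Hermitian metric on $F$ and every $\sigma\ne1$, the delocalized analytic torsion converges and equals the combinatorial one. In particular it is independent of the Riemannian metric.

Lott [L1, Conjecture 1] predicts convergence and metric independence for trivial $F$ as well. In that case the spectrum accumulates at zero, and Theorem 7.4 does not apply. Corollary 7.2 still holds, but we do not prove the large-time estimates needed to separate the two torsions there.
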